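\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\def\i{^{-1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\AA{\mathbb A}
\def\GG{\mathbb G}
\def\JJ{\mathbb J}
\def\kk{\mathbf k}
\def\bs{\mathbf s}
\def\co{\mathcal O}
\def\cf{\mathcal F}
\def\ck{\mathcal K}
\def\cl{\mathcal L}
\def\ci{\mathcal I}
\def\tW{\tilde W}
\def\Irr{{\rm Irr}}
\def\Ad{{\rm Ad}}
\def\val{{\rm val}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Symbols and irreducible components]{Symbols and irreducible components of convolution fibers and affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

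\begin{abstract}
We prove that the irreducible components, of all dimensions, of a convolution fiber in a partial affine flag variety are parametrized independently of the ground field, with no exceptional characteristic. The proof uses a class in $K_2$ to control reduction modulo $p$. We deduce the same independence for the semi-module strata of every affine Deligne-Lusztig variety of an unramified group over $\FF_q((t))$. For split groups we obtain it for the varieties $X_w(b)$ themselves in the superregular range.
\end{abstract}

\maketitle

\section*{Introduction}
The irreducible components of affine Deligne-Lusztig varieties in the affine Grassmannian are described by the conjecture of Chen and Zhu. Nie \cite{N1} proved it for Weil restrictions of general linear groups, using semi-modules and the components of convolution fibers. The general case is due to Zhou and Zhu \cite{ZZ} and to Nie \cite{N2}. The answer involves only the root datum, although the varieties are defined by a Frobenius map.

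In the affine flag variety, equi-dimensionality fails \cite{GH}. The components of \emph{top} dimension are still governed by combinatorics: they are counted by class polynomials \cite{He} and, in the superregular range, by paths in the double Bruhat graph \cite{Sch} and by Demazure modules \cite{Sa}. These methods do not detect the smaller components. One can cut the variety into irreducible pieces indexed by combinatorial data, but one must then decide which pieces lie in the closures of others. It is not clear in advance that the answer is independent of the characteristic.

We prove that it is, for all convolution fibers, and transfer the result to affine Deligne-Lusztig varieties.

\

Let $G$ be a connected reductive group over an algebraically closed field $\kk$, with maximal torus and Borel subgroup $T \subseteq B=TU$. Put $L=\kk((t))$, $\co=\kk[[t]]$ and $K=G(\co)$, and let $I \subseteq K$ be the preimage of $B$. We write $W_0$, $W_a$ and $\tW$ for the finite, affine and extended affine Weyl groups, $\ell$ for the length, $\rho$ for the half-sum of the positive roots, and $\Irr X$ for the set of all irreducible components of $X$.

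For standard parahoric subgroups $P_0, \dots, P_m \supseteq I$ and elements $w_1, \dots, w_m, y \in \tW$, the associated \emph{convolution fiber} is
$$\cf_\kk=\Big\{(x_i) \in \prod_{i=0}^m G(L)/P_i;\ x_0=P_0,\ x_m=yP_m,\ x_{i-1}\i x_i \in P_{i-1} w_i P_i\Big\}.$$
The root datum, the types of the $P_i$ and the elements $w_i, y$ make sense without reference to $\kk$. Examples include the fibers of $Kt^{\mu_1}K \times_K \cdots \times_K Kt^{\mu_m}K/K \to G(L)/K$ and the intersections $BxB/B \cap yBzB/B$. Convolution fibers need not be equi-dimensional. For instance, fix a point $o \in \mathbb P^3$. The triples consisting of a point $o'$ and two lines through both $o$ and $o'$ form a convolution fiber with components of dimensions $4$ and $3$.

\begin{thm} (=Corollary \ref{conv}) \label{A}
Fix the root datum, the types of the $P_i$, and $w_1, \dots, w_m, y$. There are a finite set $\Pi$ and a function $d: \Pi \to \ZZ$ such that, for every algebraically closed field $\kk$, there is a bijection $\Pi \to \Irr \cf_\kk$ under which $d$ becomes the dimension. In particular, whether $\cf_\kk$ is irreducible, or equi-dimensional, does not depend on $\kk$.
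\end{thm}

At Iwahori level, $\cf_\kk$ is a union of cells $\GG_m^r \times \AA^l$. This goes back to Deodhar \cite{De} and Curtis \cite{Cu}; see \cite{Ha} for convolution fibers over $\ZZ$. Closures of cells of this kind are badly behaved \cite{Du}. What we prove is that the \emph{same} cells are dense in irreducible components over every field. Spreading out would give this only outside an unspecified finite set of primes depending on the data.

\

Now let $G$ be defined over $\FF_q$, let $\kk=\overline{\FF}_q$, and let $\sigma$ be the Frobenius of $L/\FF_q((t))$. We take $T$ and $B$ to be $\sigma$-stable. For a $\sigma$-stable standard parahoric subgroup $P$, $w \in \tW$ and $b \in G(L)$, put
$$X_w(b)_P=\{gP \in G(L)/P;\ g\i b \sigma(g) \in PwP\}, \qquad X_w(b)=X_w(b)_I.$$
The $\sigma$-centralizer $\JJ_b$ of $b$ acts on $X_w(b)_P$. Let $\nu$ be the dominant Newton point of $b$, and let $MN \supseteq B$ be the parabolic subgroup whose Levi factor $M$ is the centralizer of $\nu$. By \cite{Ko} we may and do assume that $b$ represents an element $\tau \in \tW$ which lies in $M(L)$, normalizes $I_M=I \cap M(L)$, and has Newton point $\nu$ in $M$. The sets
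$$\cl(u)=X_w(b)_P \cap I_M N(L) uP/P, \qquad u \in \tW,$$
partition $X_w(b)_P$; see \cite{GHKR}. We call them \emph{semi-module strata}, since they include the strata of \cite{N1}. Each irreducible component of $X_w(b)_P$ is the closure of an irreducible component of one of them.

A quantity is said to be \emph{independent of $q$} if it takes the same value for all powers $q$ of all primes, once the based root datum with its automorphism $\sigma$, the type of $P$, and the elements of $\tW$ involved are fixed.

\begin{thm} (=Corollary \ref{strata}) \label{B}
For all $P, w, b, u$ and every integer $d$, the number of $(\JJ_b \cap I_M)$-orbits of $d$-dimensional irreducible components of $\cl(u)$ is independent of $q$.
\end{thm}

\begin{thm} (=Corollary \ref{adlv}) \label{C}
Let $G$ be split. There is a constant $C$, depending only on the root datum, with the following property. Let $w \in W_0 t^\mu W_0$ with $\mu$ dominant, and suppose that $\nu \le \mu$ and
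$$\<\alpha, \mu\> \ge C(1+\<\rho, \mu-\nu\>) \quad \text{for all simple roots } \alpha.$$
Then for every $d$, the number of $\JJ_b$-orbits of $d$-dimensional irreducible components of $X_w(b)$ is independent of $q$. In particular, whether $X_w(b)$ is equi-dimensional is independent of $q$.
\end{thm}

\begin{rmk}
Up to the value of $C$, this is the range in which the top-dimensional components are counted in \cite{Sch} and \cite{Sa}. We do not prove Theorem \ref{C} for all pairs $(w, b)$: in general a component of one stratum can lie in the closure of another stratum, and our method does not control this. We also do not treat $p$-adic fields, and we give no closed formula for $\Pi$.
\end{rmk}

For the proof, we first reduce to a scheme of galleries over $\ZZ$. The main point is that the closure of one cell cannot contain, modulo $p$, another cell of the same dimension. To see this we construct a class in $K_2$ of the gallery scheme. Together with global units, it generates the top Milnor symbol of every cell. A degeneration of the forbidden kind would give such a symbol a nonzero residue, which is impossible for a globally defined class.

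Our class is a $K$-theoretic version of the $2$-form used by Mellit \cite{Me} (see also \cite{CGGS}), and Lemmas \ref{formula} and \ref{top} are analogues of his computations on cells. The idea of lifting such forms to $K_2$ is due to Fock and Goncharov \cite{FG}. The passage to affine Deligne-Lusztig varieties follows the use of Lang's theorem in \cite{GHKR} and of two opposite semi-infinite orbits in \cite{Sch}.

\section{Reduction to galleries} \label{reduce}

\subsection{} \label{gal}
In \S\ref{gal}, \S\ref{paths} and \S\ref{special}, $G$ is a split simply connected semisimple group over $\ZZ$. For a ring $R$ put
$$\ci(R)=\{g \in G(R[t]);\ g(0) \in B(R)\}, \qquad \ci^+(R)=\{g \in G(R[t]);\ g(0) \in U(R)\}.$$
Then $\ci(R)=\ci^+(R) \rtimes T(R)$. We denote the projection to $T(R)$ by $g \mapsto \bar g$.

An affine root $a=\alpha+j$ has root group $x_a(z)=x_\alpha(zt^j)$, and $a$ is positive if this group lies in $\ci$. For a simple affine reflection $s$ with root $a=\alpha+j$, let $\phi_s: {\rm SL}_2(R) \to G(R[t^{\pm 1}])$ be the corresponding homomorphism, and put
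$$p_s(z)=\phi_s \begin{pmatrix} z & -1 \\ 1 & 0 \end{pmatrix}=x_a(z) \dot s, \qquad \dot s=p_s(0).$$

Let $v \in W_a$, represented by a product $\dot v$ of elements $\dot s$, and let $\bs=(s_1, \dots, s_n)$ be any word in the simple affine reflections. Define a closed subscheme $Y=Y(v, \bs) \subseteq \AA^n_\ZZ$ by
$$Y(R)=\{z \in R^n;\ g(z) \in \ci(R)\}, \qquad g(z)=\dot v\, p_{s_1}(z_1) \cdots p_{s_n}(z_n).$$
It does not depend on $\dot v$, since two choices differ by an element of $T(\ZZ)$. Over a field it parametrizes the non-stuttering galleries of type $\bs$ from $vI$ to $I$.

\begin{prop} \label{key}
There are a finite set $\Pi(v, \bs)$ and a function $d$ on it such that, for every field $\kk$, there is a bijection $\Pi(v, \bs) \to \Irr Y(v, \bs)_\kk$ under which $d$ becomes the dimension.
\end{prop}
A more precise statement is proved as Theorem \ref{max}.

\subsection{}
Recall that an open surjective map with irreducible fibers induces a bijection on irreducible components.

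\begin{lem} \label{para}
Let $\cf_\kk$ be a convolution fiber. Let $\hat w_i$ and $\hat y$ be the longest elements of $\tW$ in $P_{i-1} w_i P_i$ and $P_0 y P_m$, and let $\cf'_\kk$ be the convolution fiber at Iwahori level attached to $\hat w_1, \dots, \hat w_m, \hat y$. There is a bijection $\Irr \cf_\kk \to \Irr \cf'_\kk$ which raises dimensions by $\sum_{0<i<m} \dim P_i/I$.
\end{lem}
\begin{proof}
Choosing a lift $c_i \in G(L)/I$ of each $x_i$, for $0 \le i \le m$, gives a bundle over $\cf_\kk$ with fiber $\prod_i P_i/I$. Let $\cf^\circ$ be the open subset on which each $(c_{i-1}, c_i)$ has relative position $\hat w_i$ and $(c_0, c_m)$ has relative position $\hat y$. Each of these conditions defines a dense open subset of every fiber. Hence $\Irr \cf^\circ=\Irr \cf_\kk$.

Let $\Omega$ be the open set of pairs $(c_0, c_m) \in P_0/I \times yP_m/I$ in position $\hat y$. The group $G(L)$ is transitive on pairs of alcoves in position $\hat y$, so the connected group $P_0 \cap yP_my\i$ is transitive on $\Omega$. Its stabilizers are intersections of two Iwahori subgroups, hence connected. The map $\cf^\circ \to \Omega$ is equivariant with fiber $\cf'_\kk$, so $\Irr \cf^\circ=\Irr \cf'_\kk$. The shift in dimension follows from $\dim \Omega=\dim P_0/I+\dim P_m/I$.
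\end{proof}

\begin{cor} \label{conv}
Theorem \ref{A} holds.
\end{cor}
\begin{proof}
By Lemma \ref{para} we may assume that all $P_i=I$. Concatenate reduced expressions of the $w_i$ and move the elements of length zero to the right. This gives a word $\bs$ and an element $\omega$ of length zero. The twisted product of the cells $Iw_iI/I$ is then $\AA^n$, with convolution map $z \mapsto p_{s_1}(z_1) \cdots p_{s_n}(z_n) \omega I$. So $\cf_\kk$ is empty if $\omega y\i \notin W_a$. Otherwise it is the reduced scheme of $Y(\omega y\i, \bs)_\kk$, formed for the simply connected cover of the derived group. Now apply Proposition \ref{key}.
\end{proof}

\section{Decomposition by paths} \label{paths}
We recall the cells of $Y(v, \bs)$ over $\ZZ$, construct a class in $K_2$, and compute it on each cell.

\subsection{} \label{rec}
We first explain how to move an element of $\ci$ through a gallery.

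\begin{lem} \label{push}
For $g \in \ci(R)$ and $z \in R$ there are unique $z' \in R$ and $g' \in \ci(R)$ with $g\, p_s(z)=p_s(z') g'$. Moreover $\bar g'=s(\bar g)$.
\end{lem}
\begin{proof}
Let $a$ be the root of $s$. By the Iwahori factorization in $G(R[[t]])$ we can write $g x_a(z)=x_a(z') g_1 \bar g$, where $g_1$ is a convergent product of an element of $T(1+tR[[t]])$ and of elements of positive affine root groups other than that of $a$. As $s$ permutes these roots, $\dot s\i g_1 \dot s$ lies in $G(R[[t]])$ and reduces into $U(R)$. It also lies in $G(R[t^{\pm 1}])$, hence in $\ci^+(R)$. This proves existence. Uniqueness holds because $p_s(z)\i p_s(z')=x_{-a}(z-z')$ lies in $\ci(R)$ only if $z=z'$.
\end{proof}

In particular $z \mapsto z'$ is a bijection, functorial in $R$.

Let $n \ge 1$, $s=s_1$ and $\bs'=(s_2, \dots, s_n)$, and let $a=\alpha+j$ be the root of $s$. In each of the following cases, $g'$ denotes the product which defines the scheme attached to $\bs'$.

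\smallskip
(1) Suppose $vs>v$. Then $v(a)>0$ and $g(z)=x_{v(a)}(\pm z_1)\, g'(z_2, \dots, z_n)$, where $g'$ begins with $\dot v \dot s$. Hence $Y(v, \bs)=\AA^1 \times Y(vs, \bs')$.

\smallskip
(2) Suppose $vs<v$ and $z_1=0$. Then $g(z)=g'(z_2, \dots, z_n)$, where $g'$ begins with $\dot v \dot s$. Hence the closed subscheme $\{z_1=0\}$ of $Y(v, \bs)$ is $Y(vs, \bs')$.

\smallskip
(3) Suppose $vs<v$ and $z_1$ is invertible. Then $-v(a)>0$, and
$$p_s(z_1)=x_{-a}(z_1\i)\, \alpha^\vee(z_1)\, x_a(-z_1\i).$$
We move the last two factors to the right by Lemma \ref{push}. Over $\ZZ[z_1^{\pm 1}, z_2, \dots, z_n]$ this gives
$$g(z)=x_{-v(a)}(\pm z_1\i)\, g'(z'_2, \dots, z'_n)\, g_1, \qquad g_1 \in \ci, \quad \bar g_1=\gamma(z_1).$$
Here $g'$ begins with $\dot v$, the cocharacter $\gamma=s_n \cdots s_2(\alpha^\vee)$ is a coroot, and $z \mapsto (z_1, z')$ is an automorphism of $\GG_m \times \AA^{n-1}$. Hence the open subscheme $\{z_1 \ne 0\}$ of $Y(v, \bs)$ is $\GG_m \times Y(v, \bs')$.

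\smallskip
If $n=0$, then $Y(v, \bs)$ is ${\rm Spec}\, \ZZ$ for $v=1$ and is empty otherwise.

A \emph{path} is a sequence $\pi=(v=v_0, v_1, \dots, v_n=1)$ such that, for each $i$, either $v_i=v_{i-1}s_i$ or $v_i=v_{i-1}>v_{i-1}s_i$. We say that its $i$th step has type (1), (2) or (3) according as $v_i>v_{i-1}$, $v_i<v_{i-1}$ or $v_i=v_{i-1}$. Iterating the three cases, we obtain a partition of $Y$ into locally closed subschemes
$$D_\pi \cong \GG_m^{r(\pi)} \times \AA^{l(\pi)}$$
over $\ZZ$, where $l(\pi)$ and $r(\pi)$ count the steps of types (1) and (3). Over a field, $D_\pi$ consists of the galleries whose $i$th alcove lies in $Iv_iI/I$. There are $l(\pi)+\ell(v)$ steps of type (2), so the relative dimension of $D_\pi$ is
\begin{equation} \label{dim}
d(\pi)=r(\pi)+l(\pi)=\tfrac{1}{2}\big(n-\ell(v)+r(\pi)\big).
\end{equation}
Thus cells of the same dimension have tori of the same rank.

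\subsection{} \label{class}
In this subsection all rings are regular noetherian domains. Put $\ck(R)=K_2(R) \otimes \QQ$. We use the following standard facts.

\smallskip
(a) We have $K_i(R[\varepsilon])=K_i(R)$ and $K_i(R[\varepsilon^{\pm 1}])=K_i(R) \oplus K_{i-1}(R)$, and the groups $K_1(\ZZ)$ and $K_2(\ZZ)$ are finite \cite{We}. Hence $\ck(\ZZ[f_1^{\pm 1}, \dots, f_r^{\pm 1}, z_1, \dots, z_l])$ has the basis $\{f_i, f_j\}$, $i<j$. In particular it vanishes for $r \le 1$.

\smallskip
(b) The Steinberg group ${\rm St}(R)$ is a central extension of the stable elementary group $E(R)$ by $K_2(R)$. Lifts of two diagonal matrices $(a_i)$ and $(a'_i)$ of determinant one have commutator $\sum_i \{a_i, a'_i\}$; see \cite[\S 5, \S 8]{Mi1}.

\smallskip
Push this extension out to $\ck(R)$, and pull it back along the adjoint representation written in a Chevalley basis. We obtain a central extension $\tilde G(R)$ of $\Ad\i E(R) \subseteq G(R)$ by $\ck(R)$, functorial in $R$. By (a), an element of $G(R[\varepsilon])$ which equals $1$ at $\varepsilon=0$ has a unique lift to $\tilde G(R[\varepsilon])$ which equals $1$ at $\varepsilon=0$. In particular root elements admit lifts.

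Choose a lift of the tautological point of $T(\ZZ[T])$. It defines a functorial lift $h \mapsto \tilde h$ of $T(R)$, and $\tilde 1=1$ because $\ck(\ZZ)=0$. Define $c(h, h') \in \ck(R)$ by $\tilde h \tilde h'=c(h, h') \cdot \widetilde{hh'}$.

\begin{lem} \label{torus}
The map $c$ is bimultiplicative. There is a $\QQ$-valued bilinear form $\beta$ on $X_*(T)$ such that
$$c(\gamma(f), \gamma'(f'))=\beta(\gamma, \gamma') \{f, f'\}$$
for $\gamma, \gamma' \in X_*(T)$ and $f, f' \in R^\times$. Moreover $\beta(\gamma, \gamma) \ne 0$ if $\gamma \ne 0$.
\end{lem}
\begin{proof}
Let $(\chi_i)$ be a basis of $X^*(T)$. The universal value of $c$ lies in $\ck(\ZZ[T \times T])$, and it vanishes on $T \times 1$ and on $1 \times T$. By (a) it is a rational combination of the symbols $\{\chi_i(h), \chi_j(h')\}$. This gives the first two assertions. The commutator of $\tilde h$ and $\tilde h'$ is $c(h, h')-c(h', h)$. Taking $h=\gamma(f)$ and $h'=\gamma(f')$ with indeterminates $f, f'$, we obtain from (b) that $2\beta(\gamma, \gamma)=\sum_\alpha \<\alpha, \gamma\>^2$, the sum being over all roots.
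\end{proof}

\begin{lem} \label{section}
There is a functorial map $\ci(R) \to \tilde G(R)$, $g \mapsto [g]$, such that $[g]$ lifts $g|_{t=1}$ and $[g][g']=c(\bar g, \bar g') \cdot [gg']$.
\end{lem}
\begin{proof}
Let $\eta$ be the sum of the positive coroots, and fix an integer $j>\<\alpha, \eta\>$ for all roots $\alpha$. For $g=g(t) \in \ci^+(R)$ put
$$g_\varepsilon=\eta(\varepsilon)\, g(\varepsilon^j)\, \eta(\varepsilon)\i \in G(R[\varepsilon^{\pm 1}]).$$
The Iwahori factorization shows that $g_\varepsilon \in G(R[\varepsilon])$ and that it equals $1$ at $\varepsilon=0$. Let $\theta(g)$ be the value at $\varepsilon=1$ of its normalized lift. By uniqueness of such lifts, $\theta$ is a homomorphism and $\theta(hgh\i)=\tilde h \theta(g) \tilde h\i$ for $h \in T(R)$. Now put $[gh]=\theta(g) \tilde h$.
\end{proof}

The element $g(z)|_{t=1} \in G(\ZZ[z_1, \dots, z_n])$ is a product of root elements. It therefore has a lift, which is unique by (a). Specializing it, we obtain $\tilde g(z) \in \tilde G(R)$ for every $z \in R^n$. For $z \in Y(R)$ we define
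$$h(z)=\overline{g(z)} \in T(R), \qquad \kappa(z)=\tilde g(z)\, [g(z)]\i \in \ck(R).$$
Both are functorial in $R$. They are defined for \emph{all} points of $Y(R)$, including those which do not factor through a single cell.

\subsection{}
Let $\pi$ be a path and $r=r(\pi)$. Let $f_1, \dots, f_r$ be the coordinates of the factors $\GG_m$ of $D_\pi$, numbered from the last step of type (3) to the first.

\begin{lem} \label{formula}
There are coroots $\gamma_1, \dots, \gamma_r$ and $h_0 \in T(\ZZ)$ such that, on points of $D_\pi$,
$$h=h_0 \prod_i \gamma_i(f_i), \qquad \kappa=\sum_{i<j} \beta(\gamma_i, \gamma_j) \{f_i, f_j\}.$$
\end{lem}
\begin{proof}
We use induction on $n$. For $n=0$ we have $h \in T(\ZZ)$, and $\kappa$ comes from $\ck(\ZZ)=0$.

Let $n \ge 1$, and let $h', \kappa'$ be attached to $\bs'$. The three identities for $g(z)$ in \S\ref{rec} hold over rings on which $\ck$ vanishes. Hence they remain true for our lifts, and the lifted identities can be specialized to any $R$. In cases (1) and (2), Lemma \ref{section} gives $h=h'$ and $\kappa=\kappa'$. In case (3) the lifted identity is
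$$\tilde g(z)=[x_{-v(a)}(\pm z_1\i)]\, \tilde g'(z')\, [g_1].$$
For $z \in Y(R)$, Lemma \ref{section} therefore gives
$$h(z)=h'(z')\gamma(z_1), \qquad \kappa(z)=\kappa'(z')+c(h'(z'), \gamma(z_1)).$$
Here $z_1=f_r$. Put $\gamma_r=\gamma$ and apply Lemma \ref{torus}, noting that $c(h_0, \cdot)=0$ because $h_0^2=1$.
\end{proof}

Let $V=\QQ^r$ with basis $e_1, \dots, e_r$, and regard $f_1, \dots, f_r$ as the dual basis. Put
$$\omega_\pi=\sum_{i<j} \beta(\gamma_i, \gamma_j) f_i \wedge f_j, \qquad \chi_\pi=\sum_i \<\chi, \gamma_i\> f_i \quad \text{for } \chi \in X^*(T).$$

\begin{lem} \label{top}
There are integers $a, a' \ge 0$ with $2a+a'=r$, and characters $\chi^1, \dots, \chi^{a'}$, such that $\omega_\pi^a \wedge \chi^1_\pi \wedge \cdots \wedge \chi^{a'}_\pi \ne 0$.
\end{lem}
\begin{proof}
Let $V_0$ be the radical of the alternating form $\omega_\pi$. We claim that $x=\sum x_i e_i \mapsto \sum x_i \gamma_i$ is injective on $V_0$. Suppose that $x \ne 0$ and $\sum x_i \gamma_i=0$. If $j$ is minimal with $x_j \ne 0$, then
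$$\omega_\pi(x, e_j)=-\beta\Big(\gamma_j, \sum_{i>j} x_i \gamma_i\Big)=x_j \beta(\gamma_j, \gamma_j) \ne 0.$$
So $x \notin V_0$, which proves the claim. We can therefore choose characters such that the $\chi^i_\pi$ restrict to a basis of $V_0^*$. As $\omega_\pi$ is nondegenerate on $V/V_0$, the lemma holds with $2a=\dim V/V_0$.
\end{proof}

\section{Specialization of cells} \label{special}
Let $\bar D_\pi$ be the closure of $D_\pi$ in $Y=Y(v, \bs)$, with its reduced structure. It is integral, flat over $\ZZ$, and of dimension $d(\pi)+1$. Its fibers over $\ZZ$ have pure dimension $d(\pi)$.

For a field $E$, write $K^M_*(E)_\QQ$ for its Milnor $K$-ring tensored with $\QQ$. This is a quotient of the exterior algebra of $E^\times \otimes \QQ$, and $K_2^M(E)_\QQ=\ck(E)$. We need three more facts.

\smallskip
(c) The symbol $\{f_1, \dots, f_r\}$ of distinct variables of a rational function field is nonzero in $K_r^M(E)_\QQ$ for every finite extension $E$ of that field. This follows by taking the transfer and then iterated residues \cite[III.7]{We}.

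\smallskip
(d) If $O$ is a discrete valuation ring, then $K_2(O)$ is generated by symbols of units \cite{DS}.

\smallskip
(e) Let $O$ have fraction field $E$, residue field $E'$ and uniformizer $\varpi$. There are a homomorphism $\partial: K^M_r(E) \to K^M_{r-1}(E')$ and a ring homomorphism $\psi: K^M_*(E) \to K^M_*(E')$ such that
$$\partial\{f, y_1, \dots, y_{r-1}\}=\val(f)\{\bar y_1, \dots, \bar y_{r-1}\}, \qquad \psi\{\varpi^j y_1\}=\{\bar y_1\}$$
for $f \in E^\times$ and units $y_i$ with residues $\bar y_i$; see \cite[\S 2]{Mi2}.

\begin{prop} \label{rigid}
Let $\pi, \pi'$ be paths with $d(\pi)=d(\pi')$, and let $p$ be a prime. If $\bar D_\pi$ contains the generic point $\xi$ of $D_{\pi'} \otimes \FF_p$, then $\pi=\pi'$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If the first steps of $\pi$ and $\pi'$ agree, then \S\ref{rec} reduces the statement to the word $\bs'$. If the first step of $\pi$ has type (2), then $z_1$ vanishes on $\bar D_\pi$, so the first steps agree. It remains to exclude the case where $\pi$ begins with a step of type (3) and $\pi'$ with a step of type (2). By \eqref{dim} we then have $r(\pi)=r(\pi')=r \ge 1$.

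The local ring of $\bar D_\pi$ at $\xi$ has dimension one. Localizing its normalization, we obtain a discrete valuation ring $O$ and a point $z \in Y(O)$. The fraction field $E$ of $O$ is the function field of $D_\pi$. The residue field $E'$ is a finite extension of the function field of $D_{\pi'} \otimes \FF_p$. Let $f_i \in E$ and $f'_i \in E'$ be the torus coordinates of the two cells. Then $f_r=z_1$ vanishes at $\xi$, so $\val(f_r)>0$.

Apply Lemma \ref{top} to the path $\pi'$. With the resulting data, form the product
$$\kappa(z)^a \cdot \{\chi^1(h(z)), \dots, \chi^{a'}(h(z))\}$$
over $E$ and over $E'$. Call the results $\Theta \in K^M_r(E)_\QQ$ and $\Theta' \in K^M_r(E')_\QQ$. Since $\kappa(z)$ and $h(z)$ are defined over $O$, fact (d) shows that $\Theta$ is a rational combination of symbols of units, and that $\Theta'$ is the same combination of the symbols of their residues. Hence
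$$\partial \Theta=0, \qquad \psi \Theta=\Theta'.$$
By Lemmas \ref{formula} and \ref{top}, $\Theta'$ is a nonzero multiple of $\{f'_1, \dots, f'_r\}$. So $\Theta' \ne 0$ by (c).

On the other hand, Lemma \ref{formula} for $\pi$ shows that $\Theta$ lies in the subalgebra generated by $\{f_1\}, \dots, \{f_r\}$. It has degree $r$, so it is a rational multiple of $\{f_1, \dots, f_r\}$. For $i<r$ the element $y_i=f_i^{\val(f_r)} f_r^{-\val(f_i)}$ is a unit. As $\val(f_r) \ne 0$, we can write
$$\Theta=x\, \{f_r, y_1, \dots, y_{r-1}\} \quad \text{with } x \in \QQ.$$
Now $\partial \Theta=0$ gives $x\{\bar y_1, \dots, \bar y_{r-1}\}=0$. Therefore
$$\Theta'=\psi\{f_r\} \cdot x\{\bar y_1, \dots, \bar y_{r-1}\}=0,$$
a contradiction.
\end{proof}

Call a path $\pi$ \emph{maximal over $\kk$} if $D_\pi \otimes \kk$ is not contained in the closure of another cell of $Y_\kk$. The cells are irreducible, disjoint and finite in number, so $\Irr Y_\kk$ is in bijection with the set of maximal paths.

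\begin{thm} \label{max}
The set $\Pi(v, \bs)$ of paths which are maximal over $\kk$ is the same for all fields $\kk$.
\end{thm}
\begin{proof}
Closure commutes with field extensions, so it suffices to compare $\QQ$ and $\FF_p$. Fix a path $\pi'$, and let $\xi$ be the generic point of $D_{\pi'} \otimes \FF_p$.

If $\pi'$ is not maximal over $\QQ$, then $D_{\pi'} \subseteq \bar D_\pi$ for some $\pi$ with $d(\pi)>d(\pi')$. As $\bar D_\pi \otimes \FF_p$ has pure dimension $d(\pi)$ and contains $\xi$, the path $\pi'$ is not maximal over $\FF_p$.

Conversely, let $\pi'$ be maximal over $\QQ$. We show by induction on $n$ that it is maximal over $\FF_p$. If its first step has type (1) or (3), this follows from the product decompositions in \S\ref{rec}, since maximality can be tested in an open subscheme containing the cell. So assume that the first step has type (2), and put $Y_0=\{z_1=0\}=Y(vs_1, \bs')$. By induction,
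\begin{equation} \label{gen}
\text{$\xi$ is the generic point of an irreducible component of $Y_0 \otimes \FF_p$.}
\end{equation}

Suppose that $\xi$ lies in the closure of $D_\pi \otimes \FF_p$ for some $\pi \ne \pi'$. Then $d(\pi)>d(\pi')$, and $\pi$ begins with a step of type (3) by \eqref{gen}. Let $Z$ be an irreducible component of $\bar D_\pi \cap Y_0$ containing $\xi$. This intersection is cut out by the nonzero function $z_1$, so $\dim Z=d(\pi)$. By \eqref{gen}, $Z$ cannot lie in the fiber over $p$. Hence it dominates ${\rm Spec}\, \ZZ$.

Let $D_{\pi''} \subseteq Y_0$ be the cell containing the generic point of $Z$. Then $Z \subseteq \bar D_{\pi''}$, and so
$$d(\pi'') \ge d(\pi)-1 \ge d(\pi').$$
The fiber $\bar D_{\pi''} \otimes \FF_p$ has pure dimension $d(\pi'')$, lies in $Y_0$ and contains $\xi$. By \eqref{gen} both inequalities are equalities. Thus $Z=\bar D_{\pi''}$, and Proposition \ref{rigid} gives $\pi''=\pi'$. It follows that $D_{\pi'} \subseteq \bar D_\pi$, which contradicts maximality over $\QQ$.
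\end{proof}

This completes the proofs of Proposition \ref{key} and Theorem \ref{A}. The absence of exceptional primes has consequences in characteristic zero.

\begin{cor}
Let $x, y, z$ lie in the common Weyl group of ${\rm Spin}_{2n+1}$ and ${\rm Sp}_{2n}$. Over any algebraically closed field, the varieties $BxB/B \cap yBzB/B$ for the two groups have the same number of irreducible components in each dimension.
\end{cor}
\begin{proof}
In characteristic $2$, the special isogeny induces a homeomorphism of the two flag varieties which preserves relative positions. Apply Theorem \ref{A} to each group.
\end{proof}

\section{Components of affine Deligne-Lusztig varieties} \label{irr}
We return to a group $G$ over $\FF_q$, with $P$, $w$, $b$, $\tau$, $\nu$ and $MN$ as in the introduction.

\subsection{}
Put $H=I_M N(L)$ and $\delta=\Ad(b) \circ \sigma$. Then $\delta$ preserves $H$. Since $\JJ_b \subseteq M(L)$, its group of fixed points in $H$ is $\Gamma=\JJ_b \cap I_M$.

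The map $\delta$ acts on the apartment, and $x \mapsto \delta\i(x)-\nu$ is an affine map of finite order. This map preserves the convex set on which all positive affine roots of $M$ are positive, so it has a fixed point $x$ in that set. For an affine root $a$ with gradient $\alpha$ and any real $c$ we then have
$$(\delta a)(x+c\nu)=a(x+c\nu)+\<\alpha, \nu\>.$$
Let $H_{c, r}$ be the intersection of $MN(L)$ with the Moy-Prasad subgroup of depth $r \ge 0$ at $x+c\nu$, and put $H_c=H_{c, 0}$. These groups are connected, $H_{c, r}$ is normal in $H_c$, and $\delta(H_{c, r}) \subseteq H_{c, r}$. Every bounded subset of $H$ lies in $H_c$ for $c \gg 0$.

\begin{lem} \label{lang}
Let $u \in \tW$, $v=\tau \sigma(u)$ and $\cf(u)=HvP/P \cap uPwP/P$. For $c \gg 0$ we have $\cf(u) \subseteq H_c vP/P$, and there is a bijection $\Gamma \backslash \Irr \cl(u) \to \Irr \cf(u)$ which raises dimensions by $\dim H_c vP/P-\dim H_c uP/P$.
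\end{lem}
\begin{proof}
Let $\Xi=\{j \in H;\ u\i j v \in PwP\}$ and $\Lambda(h)=h\i \delta(h)$. Then
$$\cf(u)=\Xi vP/P, \qquad \cl(u)=\Lambda\i(\Xi)\, uP/P.$$
The set $\Xi$ is bounded, so $\Xi \subseteq H_c$ for $c \gg 0$.

On each connected algebraic group $H_{c, r}/H_{c, r'}$, the endomorphism $\delta$ has zero differential. By Lang's theorem, $\Lambda$ is there a surjective finite \'etale covering, Galois under the group of fixed points. Passing to the limit, we see that $\Lambda$ is surjective on each $H_{c, r}$. The fibers of $\Lambda$ on $H$ are cosets of $\Gamma \subseteq H_c$, so $\Lambda\i(\Xi) \subseteq H_c$.

Choose $r$ such that $H_{c, r} \subseteq uPu\i \cap vPv\i$. Then $\Xi$ is the preimage of a locally closed subset $\bar \Xi$ of $\bar H=H_c/H_{c, r}$, and we have maps
$$\cl(u) \longleftarrow \Lambda\i(\bar \Xi) \overset{\Lambda}{\longrightarrow} \bar \Xi \longrightarrow \cf(u).$$
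The outer maps are base changes of the orbit maps from $\bar H$ to $H_c uP/P$ and to $H_c vP/P$. The stabilizers are generated by $T(\co)$ and affine root groups, hence are connected. So the outer maps induce bijections on irreducible components. The middle map is a Galois covering with group $\bar H^\delta$, and $\Gamma$ surjects onto $\bar H^\delta$ because $\Lambda$ is surjective on $H_{c, r}$. This gives the bijection. The shift in dimension is read off from the two orbit maps.
\end{proof}

\begin{cor} \label{strata}
Theorem \ref{B} holds.
\end{cor}
\begin{proof}
Consider two prime powers, and take $c$ so large that Lemma \ref{lang} applies to both. The shift in dimension is a difference of numbers of affine roots, so it is the same for both.

Let $\eta \in X_*(T)$ be a large multiple of $\nu$ and put $I'=t^{-\eta} I t^\eta$. Then $I'=(I' \cap H)(I' \cap N^-(L))$, where $N^-$ is opposite to $N$. For $\eta$ large we have $H_c \subseteq I'$ and $I' \cap N^-(L) \subseteq vPv\i$. Hence $H_c vP \subseteq I'vP \subseteq HvP$, and
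$$t^\eta \cf(u)=It^\eta vP/P \cap t^\eta uPwP/P.$$
This is the convolution fiber with parahoric subgroups $I, P, P$ and elements $w_1=t^\eta v$, $w_2=w\i$, $y=t^\eta u$. These data are the same for both prime powers, so Theorem \ref{A} applies.
\end{proof}

\subsection{}
Now let $G$ be split and $P=I$, and assume the hypothesis of Theorem \ref{C}. Put $e=\<\rho, \mu-\nu\>$. For a simple root $\alpha$ we have $\<\alpha, \nu\> \ge \<\alpha, \mu\>-2e \ge (C-2)(1+e)$. So for $C>2$ the point $\nu$ is regular. Then $M=T$, $\nu \in X_*(T)$, and we may take $b=t^\nu$, so that $\JJ_b=T(\FF_q((t)))$.

Write $U^+=U$ and let $U^-$ be the opposite group. For $g \in G(L)$ define $u_\pm(g) \in \tW$ by $g \in U^\pm(L) u_\pm(g) I$. The stratum $\cl(u)$ is the locus in $X_w(b)$ where $u_+=u$.

Orient each wall of the apartment in the direction in which dominant translations move alcoves. Let $\ell_\infty(u)$ be the number of walls crossed from the base alcove to its image under $u$, counted with signs. If all walls between the alcoves of $u$ and $u'$ are crossed positively in passing from $u$ to $u'$, then
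\begin{equation} \label{length}
\ell(u\i u')=\ell_\infty(u')-\ell_\infty(u).
\end{equation}

\begin{lem} \label{two}
If $C$ is large enough in terms of the root datum, then every $gI \in X_w(b)$ satisfies $w=u_-(g)\i t^\nu u_+(g)$ and
$$\ell(w)=\<2\rho, \nu\>+\ell_\infty(u_+(g))-\ell_\infty(u_-(g)).$$
\end{lem}
\begin{proof}
Fix a closed embedding of $G$ in a special linear group over $\ZZ$. We say that an integer, or the pole order of a matrix, is \emph{controlled} if it is at most $1+e$ times a constant depending only on the root datum and this embedding.

Write $gI=n_\pm u_\pm I$ with $n_\pm \in U^\pm(L)$ and $u_\pm=u_\pm(g)$. Both assertions are invariant under translating $g$ by $t^\zeta \in \JJ_b$ with $\zeta \in X_*(T)$. So we may assume that $u_+ \in W_0$. Then $j=n_+\i \delta(n_+)$ satisfies $jt^\nu \in Kt^\mu K$.

Let $V$ be the Weyl module over $\ZZ$ with lowest weight $-2\rho$, and let $e_0$ generate its lowest weight space. Elements of $Kt^\mu K$ map $V(\co)$ into $t^{-\<2\rho, \mu\>} V(\co)$. Hence $je_0 \in t^{-2e} V(\co)$. The orbit map $U \to V$ of $e_0$ is a closed immersion over $\ZZ$, since the flag scheme embeds in $\mathbb P(V)$ with the big cell as the locus where the coordinate of $e_0$ is invertible. So $j$ lies in $U_D=t^{-D\eta} U(\co) t^{D\eta}$ for a controlled integer $D$, where $\eta$ is the sum of the positive coroots. As $\delta(U_D) \subseteq U_D$ and $\delta$ contracts $U(L)$, we obtain
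$$n_+\i=j\, \delta(j)\, \delta^2(j) \cdots \in U_D.$$
Thus $n_+$ and $g$ have controlled poles. The point $u_-K$ is a limit of $T$-translates of $gK$, so $u_-$ has controlled poles. Hence so does $n_-$.

Choose a controlled $i \ge 1$ such that the $i$th congruence subgroup $K_i \subseteq K$ satisfies $u_\pm\i K_i u_\pm \subseteq I$. If $C$ is large, we can write $\nu=\nu_1+\nu_2$ with $\nu_1, \nu_2 \in X_*(T)$ so dominant that
$$t^{-\nu_1} n_-\i t^{\nu_1} \in K_i, \qquad t^{\nu_2} \sigma(n_+) t^{-\nu_2} \in K_i.$$
Since $K_i=(K_i \cap B(L))(K_i \cap U^-(L))$, it follows that
$$n_-\i t^\nu \sigma(n_+) \in t^{\nu_1} K_i t^{\nu_2} \subseteq K_i t^\nu K_i.$$
Hence $g\i b \sigma(g) \in I u_-\i t^\nu u_+ I$, which is the first assertion. The lengths of $u_\pm$ are controlled, so for $C$ large we can apply \eqref{length} to the pair $(u_-, t^\nu u_+)$. This gives the second assertion.
\end{proof}

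\begin{lem} \label{clopen}
For $C$ as in Lemma \ref{two}, each stratum $\cl(u)$ is open and closed in $X_w(b)$.
\end{lem}
\begin{proof}
By Lemma \ref{two}, both $u_+$ and $u_-$ are constant on $\cl(u)$. Consider a point of $X_w(b)$ in the closure of $\cl(u)$, with invariants $u'_+$ and $u'_-$. The stratum is bounded. For sufficiently dominant $\zeta$, a given bounded subset of $U^\pm(L) u_\pm I/I$ lies in $t^{\mp \zeta} I t^{\pm \zeta} u_\pm I/I$. Hence
$$t^\zeta u'_+ \le t^\zeta u_+, \qquad t^{-\zeta} u'_- \le t^{-\zeta} u_-$$
in the Bruhat order. By \eqref{length}, this gives $\ell_\infty(u'_+) \le \ell_\infty(u_+)$ and $\ell_\infty(u'_-) \ge \ell_\infty(u_-)$. The formula for $\ell(w)$ in Lemma \ref{two} forces equality in both. So $t^\zeta u'_+$ and $t^\zeta u_+$ are comparable and have the same length, that is, $u'_+=u_+$. Thus the strata are closed. A bounded set meets only finitely many of them, so they are also open.
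\end{proof}

\begin{cor} \label{adlv}
For $C$ as in Lemma \ref{two}, there is a bijection
$$\JJ_b \backslash \Irr X_w(b) \overset \sim \longrightarrow \bigsqcup_{u \in W_0} \Irr \cf(u),$$
and Theorem \ref{C} holds.
\end{cor}
\begin{proof}
By Lemma \ref{clopen} we have $\Irr X_w(b)=\bigsqcup_{u \in \tW} \Irr \cl(u)$. The group $\JJ_b$ is the product of $\Gamma$, which preserves each stratum, and the lattice of elements $t^\zeta$, which send $\cl(u)$ to $\cl(t^\zeta u)$. Hence
$$\JJ_b \backslash \Irr X_w(b)=\bigsqcup_{u \in W_0} \Gamma \backslash \Irr \cl(u).$$
The assertions now follow from Lemma \ref{lang} and Corollary \ref{strata}.
\end{proof}

\end{document}
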